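\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notes}{Notes}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\rm G}_2}
\def\w{\wedge}
\def\Nhat{\hat{N}}
\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Coassociative 4-folds with Conical Singularities\\
in Generic $\G$ Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
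\maketitle

\section{Introduction}

The subject of this paper is the \emph{generic smoothness} of moduli
spaces of coassociative 4-folds with \emph{conical singularities}
(CS), when the ambient $\G$ structure has to remain
\emph{torsion-free}. The deformation theory of these 4-folds was
founded by Lotay \cite{Lotay1}, after Joyce's work on special
Lagrangians \cite{Joyce}, and was extended in \cite{Lotay2} to let the
cones vary. Lotay expects \cite[\S7]{Lotay1} the obstruction space to
vanish for a generic 4-fold and a generic torsion-free $\G$ structure.
He proves \cite[Theorem 9.1]{Lotay1} that, near one given 4-fold, the
moduli space becomes smooth after a perturbation through $\G$
structures which are only closed. The later results known to us which
gain transversality by perturbing the ambient structure, such as
\cite{Gayet} and \cite{Ohst}, also introduce torsion. The closest is
Bera's theorem \cite{Bera} on CS associative 3-folds for generic
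coclosed $\G$ structures.

We show that no torsion is needed on a compact 7-manifold $M$ with
nonempty boundary, provided that $\pi_1(M,\partial M)$ is trivial or
that we keep to structures without local infinitesimal symmetries. For
a generic torsion-free $\G$ structure in any given cohomology class,
\emph{all} CS coassociative 4-folds $N$ with rate $\lambda$ and with
cones $C_i$ in prescribed families $\cC_i$ are unobstructed. They form
a smooth manifold whose dimension at $N$ is \emph{exactly}
\begin{equation}\label{dim}
n(N)=b^2_+(\Nhat)+\sum_{i=1}^s\Big(7+\dim\cC_i
-\sum_{-2<\mu<\lambda}d_{C_i}(\mu)\Big).
\end{equation}
Here $\Nhat$ is the nonsingular part of $N$, and $d_C(\mu)$ is the
multiplicity of $\mu+2$ as an eigenvalue of curl on the link of $C$.
The precise statement is Theorem \ref{main}.

In Section \ref{structures} we define the space of $\G$ structures in
which genericity is measured, and Section \ref{sings} introduces cones
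and CS 4-folds. The index \eqref{dim} is computed in \S\ref{operator},
and the local model of the moduli space is built in \S\ref{problem}.
The method of these two sections is that of \cite{Joyce} and
\cite{Lotay1}, with moving cones as in \cite{Lotay2},
\cite{Englebert} and \cite{Bera}.

The main new work is in Section \ref{torsionfree}, which rests on
Donaldson's boundary value problem \cite{Donaldson}. We prove that
solutions of the linearised torsion-free equation can be integrated,
and that there are enough of them to detect every obstruction. The
first step uses a hypothesis on $\pi_1$ borrowed from the theory of
Einstein metrics \cite{Anderson,AndersonHerzlich}. The second adapts
the duality proof of the Runge theorem of Lax \cite{Lax} and Malgrange
\cite{Malgrange} to an equation with diffeomorphism symmetry. Generic
smoothness is deduced in \S\ref{generic}.

Section \ref{closed} concerns closed 7-manifolds. When the holonomy is
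$\G$, the same conclusions hold if torsion is allowed in one
arbitrarily small ball, chosen in advance. We also show that Lotay's
expectation fails for closed manifolds in general: \emph{every} closed
$\G$ manifold with fundamental group $\mathbb Z$ contains CS
coassociative 4-folds with $n(N)<0$. We do not decide whether it holds
on closed manifolds with holonomy exactly $\G$.

\begin{notes}\leavevmode
\begin{itemize}
\item[(a)] Submanifolds are embedded, $\G$ structures are smooth up to
the boundary, and $K^\circ$ denotes the interior of $K$.
\item[(b)] We fix $p>4$ and $a\in(0,1)$. The letter $\epsilon$ stands
for a sufficiently small positive number.
\item[(c)] Results of \cite{Lotay1} and \cite{Donaldson} are numbered
as in the arXiv versions.
\end{itemize}
\end{notes}

\section{$\G$ structures}\label{structures}

The group $\G$ is the stabiliser in ${\rm GL}(7,\R)$ of
$$\varphi_0=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}
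-dx_{356}.$$

\begin{dfn}
A \emph{$\G$ structure} on an oriented 7-manifold is a 3-form
$\varphi$ which equals $\varphi_0$ in some oriented frame at each
point. It determines a metric $g$ and a 4-form
$\Theta(\varphi)=*\varphi$. It is \emph{closed} if $d\varphi=0$, and
\emph{torsion-free} if in addition $d\Theta(\varphi)=0$. In the latter
case we speak of a \emph{$\G$ manifold}.
\end{dfn}

We have $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and
$\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, where
$\Lambda^2_7=\{X\cdot\varphi\}$, $\Lambda^3_1=\R\varphi$ and
$\Lambda^3_7=\{X\cdot*\varphi\}$, the dot being interior product.
Indicating components by subscripts, define
$$Jh=\tfrac43h_1+h_7-h_{27},\qquad L\upsilon=-d^*Jd\upsilon,\qquad
AX=d(X\cdot\varphi)$$
for 3-forms $h$, 2-forms $\upsilon$ and vector fields $X$. If
$\varphi$ is closed then $AX=\cL_X\varphi$. The following facts are
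collected in \cite[\S2]{Donaldson}, where $L$ has the opposite sign.

\begin{prop}\label{facts}\leavevmode
\begin{itemize}
\item[\rm(a)] The derivative of $\Theta$ at $\varphi$ is $*J$.
\item[\rm(b)] If $\varphi$ is closed, $*d\Theta(\varphi)$ is a section
of $\Lambda^2_{14}$.
\item[\rm(c)] If $\varphi$ is torsion-free, $L$ vanishes on sections
of $\Lambda^2_7$ and takes values in $\Lambda^2_{14}$. The Laplacian
$\Delta$ preserves $\Lambda^2_{14}$, and $Lu=\Delta u$ for coclosed
sections $u$ of $\Lambda^2_{14}$.
\end{itemize}
\end{prop}

As $g$ is a pointwise function of $\varphi$, the tensor $\cL_Xg$ is a
pointwise linear function of $\cL_X\varphi$. So, for closed $\varphi$,
Korn's inequality gives
\begin{equation}\label{korn}
\|X\|_{L^2_1}\leq c\big(\|AX\|_{L^2}+\|X\|_{L^2}\big)
\end{equation}
on any compact smooth domain. In particular $A:L^2_1\to L^2$ has
closed image. A Killing field vanishing on a hypersurface is zero, so
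on a connected domain with nonempty boundary the Dirichlet problem for
$A^*A$ is coercive. It is therefore uniquely solvable, and Schauder
estimates hold.

A $\G$ manifold is Ricci-flat and $\varphi$ is parallel, so $g$ and
$\varphi$ are real analytic in harmonic coordinates \cite{DK}. The
next result is an inhomogeneous form of Nomizu's extension theorem for
Killing fields \cite{Nomizu}.

\begin{prop}\label{continue}
Let $h$ be a real analytic 3-form on a connected $\G$ manifold $W$
without boundary. Any local solution of $AX=h$ is analytic, and can be
continued analytically, as a solution, along every path in $W$.
\end{prop}

\begin{proof}
A solution satisfies $\cL_Xg=k$, where $k$ is an analytic tensor on
$W$ depending linearly on $h$. It is smooth by ellipticity, and
\begin{equation}\label{prolong}
\nabla_a\nabla_bX_c=R(X)_{abc}
+\tfrac12(\nabla_ak_{bc}+\nabla_bk_{ac}-\nabla_ck_{ab}),
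\end{equation}
where $R(X)$ is a contraction of $X$ with the curvature. Thus
$(X,\nabla X)$ obeys a linear ordinary differential equation along
each curve, with analytic coefficients defined on all of $W$. Solving
it along rays extends a germ of a solution, at any point of a
coordinate ball, to an analytic vector field on the whole ball. The
identity theorem gives $AX=h$ there.
\end{proof}

We now specify the $\G$ structures among which we perturb.

\begin{dfn}\label{space}
Let $M$ be a compact connected oriented 7-manifold. If
$\partial M\neq\emptyset$, put $K=M$. If $M$ is closed, let
$K\subset M$ be a compact connected 7-dimensional submanifold with
nonempty boundary. Fix a class in $H^3(M;\R)$. Let $\cG$ be the set,
with the $C^\infty$ topology, of closed $\G$ structures $\varphi$ on
$M$ in this class which are \emph{torsion-free on $K$} and for which
at least one of the following holds:
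\begin{itemize}
\item[(i)] $\pi_1(K,\partial K)$ is trivial; that is, $\partial K$ is
connected and $\pi_1(\partial K)\to\pi_1(K)$ is onto;
\item[(ii)] no open subset of $K^\circ$ carries a nonzero vector field
$X$ with $\cL_X\varphi=0$.
\end{itemize}
We call $\varphi\in\cG$ \emph{extendable} if it is torsion-free on a
compact manifold $Y$ obtained by adding a collar to $K$. When $M$ is
closed the collar lies in $M$. When $K=M$ we mean that $\varphi$ has a
torsion-free extension to $Y$.
\end{dfn}

\begin{prop}\label{baire}
$\cG$ is a Baire space, and its extendable elements are dense. It is
open in the space of all closed $\G$ structures in the given class
which are torsion-free on $K$.
\end{prop}

\begin{proof}
The latter space is closed in an open subset of a Fr\'echet space, so
it is completely metrisable. Fix a closed ball in $K^\circ$. By
Proposition \ref{continue} with $h=0$, condition (ii) says that
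$A:L^2_1\to L^2$ is injective on this ball. By \eqref{korn} this is an
open condition on $\varphi$. So $\cG$ is open, hence Baire.

Let $\phi_t$ be the flow of a vector field pointing into $K$ along
$\partial K$, after attaching an open collar if $K=M$. For small $t>0$
the form $\phi_t^*\varphi$ is torsion-free on $Y=\phi_t^{-1}(K)$. It
is cohomologous to $\varphi$ on $M$ and tends to $\varphi$ as $t\to0$.
\end{proof}

\section{Conical singularities}\label{sings}

A 4-dimensional submanifold $P$ is \emph{coassociative} if
$\varphi|_P=0$, and it is then oriented by $*\varphi|_P$. By
\cite[Proposition 4.2]{McLean}, the map
$v\mapsto(v\cdot\varphi)|_P$ identifies its normal bundle with
$\Lambda^2_+T^*P$. If $\varphi$ is closed, Cartan's formula shows that
the variation of $\varphi|_P$ in the direction $v$ is
$d(v\cdot\varphi)|_P$.

\subsection{Coassociative cones}

All our cones $C\subset\R^7\setminus\{0\}$ are coassociative, with
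compact smooth link $\Sigma=C\cap\cS^6$. We write $r$ for the radius,
and say that a homogeneous tensor has \emph{rate} $\mu$ if its norm
scales like $r^\mu$.

\begin{dfn}\label{rates}
Let $\cD(C)$ be the spectrum of the self-adjoint elliptic operator
$$B(\gamma,h)=(*d\gamma-2\gamma+dh,\;d^*\gamma)$$
on pairs consisting of a 1-form and a function on $\Sigma$. For
$\mu>-2$, let $d_C(\mu)$ be the multiplicity of $\mu+2$ as an
eigenvalue of $*d$ on 1-forms, and let $m_C(\mu)$ be that of
$\mu(\mu+2)$ for the Laplacian on functions. Put
$$\ind(C)=\sum_{-2<\mu<1}d_C(\mu)-7.$$
\end{dfn}

On coclosed 1-forms $B$ acts as $*d-2$, and it kills locally constant
functions. If $\Delta h=\Lambda h$ with $\Lambda>0$, its eigenvalues
on the span of $(dh,0)$ and $(0,h)$ solve $\mu(\mu+2)=\Lambda$. Hence
$\mu>-2$ has multiplicity $d_C(\mu)+m_C(\mu)$ for $B$, and the
$(-2)$-eigenspace consists of the harmonic 1-forms.

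The closed self-dual 2-forms on $C$ of rate $\mu>-2$ are the forms
$d(r^{\mu+2}\gamma)$ with $*d\gamma=(\mu+2)\gamma$. They therefore
form a space of dimension $d_C(\mu)$.

\begin{ex}\label{complex}
Let $C=\{Q=0\}\subset\C^3\subset\R\oplus\C^3$ be the cone on a smooth
plane curve of degree $k\geq2$. If $P$ is a homogeneous polynomial of
degree $j<k$, the residue of $P\,dw_1\w dw_2\w dw_3/Q$ is a
holomorphic 2-form on $C$ of rate $j+1-k$. Its real part is closed and
self-dual, as is the K\"ahler form. Thus $d_C(-1)\geq k(k-1)$ and
$d_C(0)\geq k(k+1)+1$, so $\ind(C)\geq2k^2-6$.
\end{ex}

\begin{dfn}
A \emph{family of cones} is a $\G$-invariant set $\cC$ of cones whose
links form a finite-dimensional embedded submanifold of the Fr\'echet
manifold of compact 3-dimensional submanifolds of $\cS^6$.
\end{dfn}

A single $\G$ orbit is an example. Elements of $T_C\cC$ are normal
fields $v$ of rate 1 on $C$ with $d(v\cdot\varphi_0)|_C=0$, so
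\begin{equation}\label{dimC}
\dim\cC\leq d_C(1).
\end{equation}
We take from \cite{Bera} the idea of reaching all cones by stratifying
their moduli space.

\begin{prop}\label{strata}
The set of all cones is a countable union of families.
\end{prop}

\begin{proof}
Links are minimal in $\cS^6$. By Lyapunov--Schmidt reduction
\cite{Simon}, the minimal submanifolds near a given link lie in a
finite-dimensional real analytic manifold of normal graphs. The links
among these graphs are the zeros of an analytic function, the integral
of $|\varphi_0|_C|^2$ over the graph. So the space $\cS_0$ of links is
locally a real analytic set, as is also shown in \cite{LS}.

Let $\cS_{j+1}$ be the set of points near which $\cS_j$ is not a
smooth submanifold. The nonsmooth points of a subanalytic set form a
subanalytic set of smaller dimension \cite{Tamm}, \cite[\S7]{BM}, so
locally this filtration terminates. The sets
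$\cS_j\setminus\cS_{j+1}$ are $\G$-invariant and second countable.
Their components are the required families.
\end{proof}

\subsection{CS coassociative 4-folds}

The next definition is equivalent to
\cite[Definition 3.4]{Lotay1}.

\begin{dfn}\label{CS}
Let $\varphi$ be a closed $\G$ structure on $M$. Coordinates centred
at $z$ in which $\varphi(z)=\varphi_0$ are \emph{$\G$ coordinates}. A
compact connected set $N\subset M^\circ$, with distinct marked points
$z_1,\dots,z_s$, is a \emph{CS coassociative 4-fold} with rate
$\lambda\in(1,2)$ and cones $C_i$ if:
\begin{itemize}
\item[(a)] $\Nhat=N\setminus\{z_1,\dots,z_s\}$ is a coassociative
submanifold;
\item[(b)] in some $\G$ coordinates near $z_i$, it is the graph of a
normal field $w_i$ on $C_i$ with
$|\nabla^jw_i|=O(r^{\lambda-j})$ for all $j\geq0$.
\end{itemize}
We write $b^2_+(\Nhat)$ for the largest dimension of a subspace of
$H^2_{\rm cs}(\Nhat)$ on which the cup product is positive definite.
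\end{dfn}

\begin{dfn}\label{type}
A \emph{singularity type} consists of a rate $\lambda\in(1,2)$ and
families $\cC_1,\dots,\cC_s$ such that $\lambda\notin\cD(C)$ for every
cone $C$ in them. The \emph{moduli space} $\cM(\varphi)$ of this type
is the set of CS coassociative 4-folds with rate $\lambda$ and
$C_i\in\cC_i$. For such $N$ we define $n(N)$ by \eqref{dim}.
\end{dfn}

When each $\cC_i$ is one orbit, this is Problem 2 of \cite{Lotay1}. By
\eqref{dimC} we always have
\begin{equation}\label{upper}
n(N)\leq b^2_+(\Nhat)-\sum_{i=1}^s\ind(C_i).
\end{equation}

\section{The operator $d+d^*$}\label{operator}

Fix $N\in\cM(\varphi)$ and extend $r$ to a smooth positive function on
$\Nhat$. Put $\cD=\bigcup_i\cD(C_i)$, $d(\mu)=\sum_id_{C_i}(\mu)$ and
$m(\mu)=\sum_im_{C_i}(\mu)$. Let $L^p_{k,\mu}$ be the space of
sections $\xi$ for which
$$\sum_{j\leq k}\int_{\Nhat}|r^{j-\mu}\nabla^j\xi|^p\,r^{-4}\,dV$$
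is finite, and let $C^\infty_\mu$ consist of those with
$|\nabla^j\xi|=O(r^{\mu-j})$ for all $j$. Then
$C^\infty_{\mu+\epsilon}\subset\bigcap_kL^p_{k,\mu}\subset
C^\infty_\mu$, and elements of $L^p_{1,\mu}$ are continuous and
$O(r^\mu)$.

\subsection{Fredholm theory}

Identifying 4-forms with functions, we write $d+d^*$ as
$$D_\mu:L^p_{2,\mu}(\Lambda^2_+\oplus\Lambda^0)\to
L^p_{1,\mu-1}(\Lambda^3),\qquad D(\alpha,f)=d\alpha+*df.$$
On a cone, the pair
$(r^{\mu+1}dr\w\gamma+r^{\mu+2}*_\Sigma\gamma,\;r^\mu h)$ is killed by
$D$ exactly when $B(\gamma,h)=\mu(\gamma,h)$. Since $B$ is
self-adjoint, no logarithmic solutions occur. Let
$$\cE_\mu=\{\theta\in C^\infty_{-3-\mu}(\Lambda^1):
d^+\theta=0,\ d^*\theta=0\},$$
and let $\cE^0_\mu$ be its subspace of closed forms. The theory of
\cite{LM} gives the following.

\begin{thm}\label{LM}\leavevmode
\begin{itemize}
\item[\rm(a)] For $\mu\notin\cD$ the map $D_\mu$ is Fredholm. Its
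image consists of the $\gamma$ with $\int\gamma\w\theta=0$ for all
$\theta\in\cE_\mu$. The kernel and $\cE_\mu$ depend only on the
component of $\R\setminus\cD$ containing $\mu$.
\item[\rm(b)] As $\mu$ increases through a point of $\cD$, the index
drops by its total multiplicity as an eigenvalue of $B$.
\item[\rm(c)] Let $\nu\in\R$. If $\xi\in C^\infty_{\nu-\epsilon}$ and
$D\xi\in C^\infty_{\nu+\epsilon-1}$ near $z_i$, then $\xi$ is the sum
of a homogeneous solution of rate $\nu$ on $C_i$ and an element of
$C^\infty_{\nu+\epsilon}$. The same holds on $C_i$ itself, and for the
formal adjoint of $D$.
\end{itemize}
\end{thm}

We also use the corresponding statements for the Laplacian on
functions. Its exceptional rates are $\nu$ and $-2-\nu$ for
$\nu\geq0$, each with multiplicity $m(\nu)$. Its cokernel at a
nonexceptional rate $\nu$ is dual to its kernel at rate $-2-\nu$. A
harmonic function of rate greater than $-2$ lies in
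$C^\infty_{-\epsilon}$, so it is locally constant by integration by
parts. It vanishes if the rate is positive.

If $\mu>-2$, radial integration writes any closed
$\theta\in C^\infty_{-3-\mu}(\Lambda^1)$ as
\begin{equation}\label{split}
\theta=\theta'+df,\qquad\theta'\in C^\infty_{-1},\quad
f\in C^\infty_{-2-\mu},
\end{equation}
where $\theta'$ is closed and is pulled back from the link near each
$z_i$.

\begin{dfn}
Let $\cZ=\cZ(N)$ be the closed subspace of those
$\gamma\in L^p_{1,\lambda-1}(\Lambda^3)$ with $\int\gamma\w\theta=0$
for every closed $\theta\in C^\infty_{-1}(\Lambda^1)$.
\end{dfn}

\begin{prop}\label{coker}\leavevmode
\begin{itemize}
\item[\rm(a)] If $\gamma\in L^p_{1,\lambda-1}(\Lambda^3)$ is weakly
the exterior derivative of a bounded 2-form, then $\gamma\in\cZ$.
\item[\rm(b)] The map $d:L^p_{2,\lambda}(\Lambda^2_+)\to\cZ$ is
Fredholm. The pairing $\int\gamma\w\theta$ makes its cokernel dual to
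$\cE_\lambda/\cE^0_\lambda$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), cut $\theta$ off at radius $\delta$ and integrate by parts.
The error is $O(\delta^2)$.

Elements of $\cZ$ are closed, as one sees by testing with exact
compactly supported $\theta$. They also annihilate $\cE^0_\lambda$.
Indeed, by Theorem \ref{LM}(a) we may apply \eqref{split} with
$\mu=\lambda-\epsilon$, and then $\int\gamma\w df=0$ because the
boundary term at radius $\delta$ is $O(\delta^\epsilon)$.

If $\gamma\in\cZ$ annihilates all of $\cE_\lambda$, then
$\gamma=d\alpha+*df$ by Theorem \ref{LM}(a). As $\gamma$ is closed,
$f$ is harmonic of positive rate, so $f=0$. Thus the image of $d$ is
the annihilator of $\cE_\lambda$ in $\cZ$. Finally, $\cZ$ contains
$d\upsilon$ for all compactly supported $\upsilon$, so an element of
$\cE_\lambda$ which annihilates $\cZ$ is closed.
\end{proof}

\subsection{Index theory}

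\begin{prop}\label{index}
The index of $d:L^p_{2,\lambda}(\Lambda^2_+)\to\cZ$ is
$$b^2_+(\Nhat)-\sum_{-2<\mu<\lambda}d(\mu).$$
\end{prop}

\begin{proof}
Write $b^j=b^j(\Nhat)$ and $\mu_0=-2+\epsilon$. The kernel of $d$
equals that of $D_\lambda$. So, by Proposition \ref{coker}, the index
is $\ind D_\lambda+\dim\cE^0_\lambda$.

We first find $\dim\cE^0_\mu$ for $\mu=\mu_0$ and $\mu=\lambda$. Each
class in $H^1(\Nhat)$ has a representative
$\theta'\in C^\infty_{-1}$. The function $d^*\theta'\in C^\infty_{-2}$
integrates to zero on each component, so it equals $\Delta f$ for some
$f\in C^\infty_{-\epsilon}$. Then $\theta'-df\in\cE^0_\mu$, and hence
$\cE^0_\mu\to H^1(\Nhat)$ is onto. Its kernel consists of the
differentials of harmonic functions of rate $-2-\mu$. For $\mu=\mu_0$
these functions are locally constant. At rate $-2-\lambda$ the
Laplacian is onto, with index $\sum_{0\leq\nu<\lambda}m(\nu)$.
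Therefore
\begin{equation}\label{E0}
\dim\cE^0_{\mu_0}=b^1,\qquad
\dim\cE^0_\lambda=b^1-b^0+\sum_{0\leq\nu<\lambda}m(\nu).
\end{equation}

Next let $\theta\in\cE_{\mu_0}$. The homogeneous solutions of rate
$-1$ of the adjoint equation correspond to the $(-2)$-eigenspace of
$B$, and are the pullbacks of harmonic 1-forms on the links. By
Theorem \ref{LM}(c), $\theta=O(r^{-1})$ and
$d\theta=O(r^{-2+\epsilon})$. Hence
$\|d\theta\|^2_{L^2}=-\int d(\theta\w d\theta)=0$, and
$\cE_{\mu_0}=\cE^0_{\mu_0}$.

If $D_{\mu_0}(\alpha,f)=0$, then $f$ is locally constant and $\alpha$
is closed and in $L^2$. Every closed self-dual $L^2$ form arises in
this way by Theorem \ref{LM}(c), since nonzero homogeneous forms of
rate $-2$ are not in $L^2$. The closed and coclosed $L^2$ 2-forms map
isomorphically to the image of $H^2_{\rm cs}(\Nhat)$ in $H^2(\Nhat)$
\cite[Example (0.16)]{Lockhart}, and the self-dual ones form a space
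of dimension $b^2_+(\Nhat)$ \cite[\S8]{Lotay1}. So
$\ind D_{\mu_0}=b^2_+(\Nhat)+b^0-b^1$, and Theorem \ref{LM}(b) gives
$$\ind D_\lambda=b^2_+(\Nhat)+b^0-b^1-\sum_{-2<\mu<\lambda}d(\mu)
-\sum_{0\leq\nu<\lambda}m(\nu).$$
Adding the second formula in \eqref{E0} completes the proof.
\end{proof}

\begin{remark}
The rates in $(-2,-1]$ are left out of the dimension bounds in
\cite{Lotay1} and out of the stability index of \cite{Lotay2}; see the
discussion in \cite{Lotay3}. Such rates do occur, contrary to
\cite[Proposition 5.3]{Lotay1}. By Example \ref{complex} a quadric
cone has $d_C(-1)\geq2$, in keeping with the fact that a node imposes
one complex condition on a surface. This is why we have derived the
index afresh.
\end{remark}

\section{The deformation problem}\label{problem}

Fix a singularity type and $N\in\cM(\varphi)$. In this section
$\varphi'$ is a closed $\G$ structure which is cohomologous and
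$C^\infty$-close to $\varphi$.

\subsection{The deformation map}\label{defmap}

\begin{prop}\label{improve}
$N$ is CS with rate $\lambda+\epsilon$.
\end{prop}

\begin{proof}
In $\G$ coordinates $\varphi=\varphi_0+O(r)$. Its vanishing on the
graph of $w_i$ therefore gives
$d(w_i\cdot\varphi_0)|_{C_i}\in C^\infty_{2\lambda-2}+C^\infty_1
\subset C^\infty_{\lambda+\epsilon-1}$. Now apply Theorem \ref{LM}(c)
on $C_i$, with $\nu=\lambda\notin\cD$.
\end{proof}

Embed $M$ in a Euclidean space. By Proposition \ref{improve}, $\Nhat$
is the image of an embedding $e$ of a 4-manifold with ends
$(0,1)\times\Sigma_i$, on which
$$e(r,x)=z_i+r\xi_i(x)+\eta_i(r,x),\qquad
\eta_i\in\textstyle\bigcap_kL^p_{k,\lambda}.$$
Here $r\xi_i(x)$ parametrises the tangent cone. We call $e$ a
\emph{parametrisation} of $N$. Smooth maps of this form on a fixed
4-manifold constitute a separable Fr\'echet space, and countably many
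4-manifolds suffice for all $N$. We topologise the set of pairs
$(\varphi',N')$ with $N'\in\cM(\varphi')$ by convergence of $\G$
structures and of parametrisations.

Use $\G$ coordinates at the $z_i$. Let $t=(y_i,c_i)_{i=1}^s$, where
$y_i\in\R^7$ is near $0$ and $c_i\in\cC_i$ is near $C_i$. We regard
$t$ as a point near $0$ in a vector space of dimension
$\sum_i(7+\dim\cC_i)$. Choose diffeomorphisms $\tau_{c_i}$ of $\cS^6$,
smooth in $c_i$ and equal to the identity at $C_i$, which take the
link of $C_i$ to that of $c_i$. Extend them homogeneously to $\R^7$.
For $\phi\in\Lambda^3(\R^7)^*$ near $\varphi_0$, choose
$\zeta(\phi)\in{\rm GL}(7,\R)$ smoothly with
$\zeta(\phi)^*\phi=\varphi_0$ and $\zeta(\varphi_0)=1$. With $\kappa$
a cut-off function equal to 1 near the origin, put
$$\Gamma_{t,\varphi'}(x)=x+\kappa(x)\big(y_i+
\zeta(\varphi'(y_i))\,\tau_{c_i}(x)-x\big)$$
in the $i$th chart, and let $\Gamma_{t,\varphi'}$ be the identity
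elsewhere. This is a bi-Lipschitz homeomorphism of $M$, and a
diffeomorphism away from the $z_i$.

\begin{dfn}
Fix a metric on $M$ which is Euclidean in our charts, and use it to
define $e_v=\exp(v):\Nhat\to M$ for small normal fields
$v\in L^p_{2,\lambda}$. The \emph{deformation map} is
$$F(v,t,\varphi')=(\Gamma_{t,\varphi'}\circ e_v)^*\varphi'.$$
\end{dfn}

\begin{prop}\label{chart}\leavevmode
\begin{itemize}
\item[\rm(a)] $F$ takes values in $\cZ$. Both $F$ and its derivative
in $(v,t)$ are continuous. It is smooth when $\varphi'$ ranges over a
smooth finite-dimensional family.
\item[\rm(b)] Taking the closure of the image of
$\Gamma_{t,\varphi'}\circ e_v$ gives a homeomorphism from the zeros of
$F$ near $(0,0,\varphi)$ to a neighbourhood of $(\varphi,N)$ in the
set of pairs $(\varphi',N')$ with $N'\in\cM(\varphi')$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Near $z_i$ we have
$\Gamma^*\varphi'=\tau_{c_i}^*\varphi_0+O(r)$. The first term is
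homogeneous of rate 0 and pulls back to zero on $C_i$. By Proposition
\ref{improve}, $F(0,t,\varphi')$ and its derivatives in the parameters
lie in $C^\infty_{\lambda+\epsilon-1}$.

The difference $F(v,t,\varphi')-F(0,t,\varphi')$ is a smooth function
of the point, the parameters and $(r^{-1}v,\nabla v)$, and it vanishes
with the last of these. All its derivatives are bounded, when those
along $\Nhat$ are taken with $r\nabla$. Now $(r^{-1}v,\nabla v)$ lies
in $L^p_{1,\lambda-1}$, which is a Banach algebra of bounded sections
because $p>4$ and $\lambda>1$. This gives the stated regularity of $F$
as a map into $L^p_{1,\lambda-1}$.

The map $\Gamma\circ e_v$ is joined to the inclusion of $\Nhat$ by a
homotopy with bounded first derivatives. Also $\varphi'-\varphi$ is
exact and $\varphi|_{\Nhat}=0$. By the homotopy formula $F$ is the
exterior derivative of a bounded 2-form, so Proposition
\ref{coker}(a) applies.

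(b) Rescale each dyadic annulus about $z_i$ to unit size. There $F=0$
is a first order system for $v$ with uniformly smooth coefficients and
injective symbol, and $v$ is small in $C^{1,1-4/p}$. Interior
estimates \cite{Morrey} bound the $L^p_k$ norm of $v$ on the annulus
by its $L^p_2$ norm and the $L^p_{k-1}$ norm of $F(0,t,\varphi')$ on a
larger one. Summing gives $v\in L^p_{k,\lambda}$ for all $k$, and the
same estimates for differences give continuity in these norms. So a
zero of $F$ yields a parametrised $N'\in\cM(\varphi')$, with singular
points $y_i$ and cones $c_i$.

Conversely, let $N'\in\cM(\varphi')$ have a parametrisation close to
one of $N$. Its singular points and tangent cones determine a unique
small $t$, because $\cC_i$ is embedded and $\G$-invariant. Then
$\Gamma_{t,\varphi'}^{-1}(N')$ has the same singular points and
tangent cones as $N$. Near $z_i$ the two are normal graphs over $C_i$
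whose difference is small in $L^p_{k,\lambda}$. The inverse function
theorem, on the rescaled annuli and on the remaining compact set,
writes $\Gamma_{t,\varphi'}^{-1}(\Nhat')$ as $e_v(\Nhat)$ for a unique
small $v$, depending continuously on the data.
\end{proof}

\subsection{The deformation and obstruction spaces}

We need a description of the obstruction space which does not depend
on where the map $F$ is centred.

\begin{dfn}
Let $\cV(N)$ be the space of normal fields on $\Nhat$ spanned by
$L^p_{2,\lambda}$ and by the normal parts of:
\begin{itemize}
\item[(a)] smooth vector fields $V$ on $M$ with
$(\cL_V\varphi)(z_i)=0$ for all $i$;
\item[(b)] fields $\kappa V$ in $\G$ coordinates at $z_i$, where $V$
is homogeneous of rate 1 and its normal part along $C_i$ lies in
$T_{C_i}\cC_i$.
\end{itemize}
The \emph{obstruction space} is
$\cO(N)=\cZ/\{d(v\cdot\varphi)|_{\Nhat}:v\in\cV(N)\}$. We call $N$
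\emph{unobstructed} if $\cO(N)=0$. The \emph{infinitesimal deformation
space} $\cI(N)$ is the kernel of $d_{(v,t)}F$ at $(0,0,\varphi)$.
\end{dfn}

By Proposition \ref{improve} and the $\G$-invariance of $\cC_i$, the
space $\cV(N)$ is independent of the coordinates. That the denominator
lies in $\cZ$ is shown in the next proof.

\begin{thm}\label{local}
We have $\dim\cI(N)-\dim\cO(N)=n(N)$. There are a ball $\hat\cM$ about
$0$ in $\cI(N)$, a neighbourhood $\cU$ of $\varphi$ among cohomologous
closed $\G$ structures, and a map $\pi:\hat\cM\times\cU\to\cO(N)$ with
these properties.
\begin{itemize}
\item[\rm(a)] Both $\pi(x,\varphi')$ and $d_x\pi$ are continuous, and
$\pi$ is smooth along smooth finite-dimensional families in $\cU$.
\item[\rm(b)] $\pi^{-1}(0)$ is homeomorphic, over $\cU$, to a
neighbourhood of $(\varphi,N)$ in the set of pairs $(\varphi',N')$,
with $(0,\varphi)$ corresponding to $(\varphi,N)$.
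\item[\rm(c)] At the zero corresponding to $(\varphi',N')$, the
cokernel of $d_x\pi$ is $\cO(N')$. If $\upsilon$ is a 2-form on $M$
whose 1-jet vanishes at the singular points of $N'$, the derivative of
$\pi$ in the direction $d\upsilon$ has class $[d\upsilon|_{\Nhat'}]$
in $\cO(N')$.
\end{itemize}
\end{thm}

\begin{proof}
Consider any zero $(v,t,\varphi')$ of $F$. Pullback by
$\Gamma\circ e_v:\Nhat\to\Nhat'$ identifies the weighted spaces of
forms, and identifies $\cZ(N')$ with $\cZ(N)$. A variation
$(\dot v,\dot t)$ moves $\Nhat'$ along a vector field $V$, and changes
$F$ by $d(V\cdot\varphi')|_{\Nhat'}$. The normal parts of the fields
coming from $\dot v$ fill out $L^p_{2,\lambda}$.

Write $\zeta=\zeta(\varphi'(y_i))$. In the $\G$ coordinates
$x'=\zeta^{-1}(x-y_i)$, the field coming from $\dot t$ is, near the
origin,
$$\big(\zeta^{-1}\dot y_i+\zeta^{-1}\dot\zeta\,x'\big)
+\dot\tau_{c_i}\tau_{c_i}^{-1}(x').$$
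Differentiating $\zeta^*\varphi'(y_i)=\varphi_0$ shows that the
bracket is a field of kind (a). The other term is of kind (b), and
represents $\dot c_i$. Conversely, a field of kind (a) differs from
such a bracket by a linear field in $\mathfrak g_2$, which is of kind
(b), and by a term which is $O(r^2)$. So the normal parts of our
fields $V$ fill out $\cV(N')$, and the cokernel of $d_{(v,t)}F$ is
$\cO(N')$.

If $\upsilon$ is as in (c), then $d\upsilon(y_i)=0$, so $\Gamma$ does
not change to first order. The derivative of $F$ in this direction is
thus $d\upsilon|_{\Nhat'}$.

By Proposition \ref{index}, $d_{(v,t)}F$ is Fredholm of index $n(N)$
at $(0,0,\varphi)$. Identify $\cO(N)$ with a complement of its image,
and choose a complement of $\cI(N)$. The implicit function theorem
with parameters solves $F\in\cO(N)$ for the complementary variable, in
terms of $x\in\cI(N)$ and $\varphi'$. Let $\pi(x,\varphi')$ be the
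resulting value of $F$. This reduction preserves zero sets and
cokernels, so the theorem follows from Proposition \ref{chart}.
\end{proof}

\begin{remark}
The unobstructed elements of $\cM(\varphi)$ therefore form a smooth
manifold, of dimension $n(N)$ at $N$. To compare two charts, record
the singular points of $N'$ and its normal graph over a fixed compact
domain meeting every component of $\Nhat$. This is a smooth immersion
in each chart, by unique continuation for closed self-dual forms, so
the transition maps are smooth.
\end{remark}

\section{Torsion-free deformations}\label{torsionfree}

Throughout this section $\varphi\in\cG$ is extendable, and $Y$ is as
in Definition \ref{space}. Let $K'$ be the union of $K$ with the inner
half of the collar, and let $M^+=M\cup Y^\circ$. Condition (i) or (ii)
passes from $K$ to $Y$, the latter by Proposition \ref{continue}. Put
$$\cK=\{\upsilon\in C^\infty(\Lambda^2T^*M^+):L\upsilon=0
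\text{ on }K'\}.$$

\subsection{Linear theory}

On the boundary of a $\G$ manifold, $\Lambda^2_{14}$ contains the rank
8 bundle of primitive $(1,1)$-forms of the boundary. Write $u_8$ for
the component of $u$ in it. We quote
\cite[Lemma 1 \& Theorem 1]{Donaldson}.

\begin{thm}[Donaldson]\label{bvp}
On a compact connected $\G$ manifold with nonempty boundary
$\partial$, the problem
$$\Delta u=\rho,\qquad u_8=0,\qquad(d^*u)|_\partial=0$$
for sections of $\Lambda^2_{14}$ is elliptic and self-adjoint, where
$|_\partial$ denotes pullback. If $d^*\rho=0$ then $d^*u=0$. Moreover,
whenever $u_8=0$ there is a vector field $X$ with
$(u-X\cdot\varphi)|_\partial=0$.
\end{thm}

So the kernel $\cH$ is a finite-dimensional space of smooth coclosed
solutions of $Lw=0$. There is a self-adjoint Green's operator
$G:C^{0,a}\to C^{2,a}$, which solves the problem when $\rho\perp\cH$.
In the interior $G$ is pseudodifferential of order $-2$. It extends to
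distributions $\rho$ with compact support in the interior, and $G\rho$
is then smooth away from that support.

We use two kinds of nonsmooth data $\rho\perp\cH$, and for both the
form $\theta=d^*G\rho$ still vanishes. If $\rho=d^*\chi$ with
$\chi\in C^{1,a}$, then $d\theta=d^*(\chi-dG\rho)$. If $\rho$ is a
coclosed distribution with compact support in the interior, then
$\theta$ is smooth and $d^*d\theta=\Delta\theta=0$. In either case
$\theta|_\partial=0$, so integration by parts gives $\|d\theta\|^2=0$,
and then $\|\theta\|^2=\langle G\rho,d\theta\rangle=0$. Hence
\begin{equation}\label{green}
d^*G\rho=0\quad\text{and}\quad LG\rho=\rho.
\end{equation}

Let $\cB=d^*\big(C^{1,a}(\Lambda^3T^*K')\big)$, a Banach space with
the quotient norm. Let $\cB_{14}$ be its closed subspace of sections
of $\Lambda^2_{14}$. Donaldson's problem may have a cokernel. The next
result shows that it disappears once the boundary values are left
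free.

\begin{prop}\label{onto}
Let $\mathcal A_0$ be the space of coclosed $C^{2,a}$ sections $u$ of
$\Lambda^2_{14}$ on $K'$ with $u_8=0$ and $u\perp\cH(K')$. There is a
finite-dimensional space $S$ of smooth 2-forms on $K'$ such that
$L:\mathcal A_0\oplus S\to\cB_{14}$ is an isomorphism.
\end{prop}

\begin{proof}
By Theorem \ref{bvp} and \eqref{green}, $L$ maps $\mathcal A_0$
bijectively onto $\cB_{14}\cap\cH(K')^\perp$. It therefore suffices to
prove the following: if $w\in\cH(K')$ is orthogonal to $L\upsilon$ for
all smooth $\upsilon$, then $w\perp\cB_{14}$.

Choose $w'=w-X_0\cdot\varphi$ with $w'|_{\partial K'}=0$, and let $h$
be the extension of $dw'$ by zero to $Y$. Then $h\in L^2$ is weakly
closed. For $\upsilon$ compactly supported in $Y^\circ$,
$$\langle Jh,d\upsilon\rangle=\langle w',d^*Jd\upsilon\rangle_{K'}
=-\langle w,L\upsilon\rangle_{K'}=0,$$
so $d^*Jh=0$. Solve the Dirichlet problem $A^*AX'=A^*h$ on $Y$, with
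$X'\in L^2_1$. By Proposition \ref{facts}(c), the form $h'=h-AX'$
satisfies
\begin{equation}\label{system}
dh'=0,\qquad(d^*h')_7=0,\qquad d^*Jh'=0.
\end{equation}

This system has injective symbol. To see this, suppose $\xi\neq0$ and
$\xi\w k=0$, $(\xi\cdot k)_7=0$, $\xi\cdot Jk=0$. Write
$Jk=-k+b\varphi+Z\cdot*\varphi$, with $b\in\R$ and $Z$ a vector. Then
$\xi\cdot k=b\,\xi\cdot\varphi+\xi\cdot(Z\cdot*\varphi)$. The
$\Lambda^2_7$ part of the last term is a fixed nonzero multiple of
$(\xi\times Z)\cdot\varphi$, and $\xi\times Z\perp\xi$. So $b=0$ and
$Z$ is parallel to $\xi$. Hence $\xi\cdot k=0$, and so $k=0$.

It follows from \eqref{system} that $h'$ is real analytic on
$Y^\circ$. On the collar $Y^\circ\setminus K'$ we have $h'=A(-X')$. By
Proposition \ref{continue}, this solution continues along all paths in
$Y^\circ$. In case (i) the continuation is single-valued, because the
collar is connected and carries $\pi_1(Y)$. In case (ii) local
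solutions are unique, so they agree on overlaps. Either way $h'=AX''$
on $Y^\circ$, with $X''=-X'$ on the whole collar.

Thus $h=AX$, where $X=X'+X''$ is in $L^2_1$ and vanishes outside $K'$.
In particular $X$ has zero trace on $\partial K'$. For
$\rho=d^*\chi\in\cB_{14}$ we conclude that
$$\langle w,\rho\rangle=\langle w',d^*\chi\rangle
=\langle dw',\chi\rangle=\langle AX,\chi\rangle
=\langle X\cdot\varphi,\rho\rangle=0.$$
This is what we had to show.
\end{proof}

\subsection{Nonlinear theory}

\begin{thm}\label{integrate}
Let $\upsilon_1,\dots,\upsilon_m\in\cK$. There is a smooth family
$\varphi^f\in\cG$, for $f$ near $0$ in $\R^m$, with $\varphi^0=\varphi$
and $\partial\varphi^f/\partial f_j=d\upsilon_j$ at $f=0$.
\end{thm}

\begin{proof}
Work on $K'$, with the metric and splittings of $\varphi$. For
$\rho\in\cB$, let $X$ be the solution of $(d^*AX)_7=\rho_7$ which
vanishes on $\partial K'$. This is the Dirichlet problem for $A^*A$.
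Put $\Pi\rho=\rho-d^*AX$. By the Schauder estimates, $\Pi$ is a
bounded projection of $\cB$ onto $\cB_{14}$, and
\begin{equation}\label{proj}
\|\rho-\Pi\rho\|_{C^{0,a}}\leq c\|\rho_7\|_{C^{0,a}}.
\end{equation}

For small 2-forms $\upsilon\in C^{2,a}$ let
$E(\upsilon)=-d^*\big(*\Theta(\varphi+d\upsilon)\big)\in\cB$. This map
is smooth, $E(0)=0$ and $dE|_0=L$. Write
$\upsilon_f=\sum_jf_j\upsilon_j$. By Proposition \ref{onto} and the
implicit function theorem, there is a smooth map
$f\mapsto q(f)\in\mathcal A_0\oplus S$ with $q(0)=0$ and
$$\Pi E\big(\upsilon_f+q(f)\big)=0.$$
As $L\upsilon_j=0$, we also have $dq|_0=0$.

Put $\upsilon=\upsilon_f+q(f)$. Proposition \ref{facts}(b), applied to
$\varphi+d\upsilon$, places $E(\upsilon)$ in a subbundle of
$\Lambda^2$ which depends smoothly and pointwise on $d\upsilon$, and
which is $\Lambda^2_{14}$ where $d\upsilon=0$. Together with
\eqref{proj} this gives
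$$\|E(\upsilon)\|_{C^{0,a}}\leq c\|E(\upsilon)_7\|_{C^{0,a}}
\leq c'\|d\upsilon\|_{C^{0,a}}\|E(\upsilon)\|_{C^{0,a}}.$$
So $E(\upsilon)=0$ for small $f$; that is, $\varphi+d\upsilon$ is
torsion-free on $K'$.

Let $u$ be the component of $q(f)$ in $\mathcal A_0$. The rest of
$\upsilon$ is smooth, and $u$ solves
$E(\upsilon)_{14}+(\Delta-L)u=0$. This quasilinear system for $u$ is
elliptic, since its principal part is close to that of $\Delta$.
Interior regularity, for the system and its derivatives in $f$, shows
that $q$ is smooth jointly in $f$ and the point of $(K')^\circ$.

Choose a cut-off function $\kappa$ which equals 1 on $K$ and has
compact support in $(K')^\circ$. On $M$ set
$\varphi^f=\varphi+d\big(\upsilon_f+\kappa\,q(f)\big)$. This is
torsion-free on $K$, and lies in $\cG$ by Proposition \ref{baire}.
\end{proof}

\subsection{A Runge theorem}

We now show that $\cK$ is large along a CS 4-fold.

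\begin{thm}\label{runge}
Let $N\in\cM(\varphi)$ and let $\sigma$ be a smooth 2-form on $\Nhat$.
Let $T$ be a distribution on $M^+$, supported in $N$, with
$T(\upsilon)=\int_{\Nhat}\upsilon\w\sigma$ for all 2-forms $\upsilon$
vanishing near the $z_i$. If $T$ annihilates $\cK$, then $\sigma=0$.
\end{thm}

\begin{proof}
The space $\cK$ contains the forms vanishing on $K'$, the sections of
$\Lambda^2_7$ and the exact forms. So $T$ is supported in $K'$ and,
viewed as a distributional 2-form, is a coclosed section of
$\Lambda^2_{14}$. By cutting off, $T$ annihilates every smooth
solution of $L\upsilon=0$ defined near $K'$. In particular it
annihilates $\cH=\cH(Y)$. Let $G$ be the Green's operator of $Y$ and
put $u=GT$. By \eqref{green}, $Lu=\Delta u=T$. Hence $u$ is real
analytic on $W=Y^\circ\setminus N$, which is connected because $N$ has
codimension 3.

We first show that $du$ may be taken to be a Lie derivative of
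$\varphi$ on a ball. Choose a closed ball $P\subset W\setminus K'$. By
\eqref{korn}, the space
$$\mathcal R=A\big(L^2_1(TP)\big)+d\cH|_P$$
is closed in $L^2(\Lambda^3T^*P)$. Let $\chi\perp\mathcal R$, extend
it by zero, and put $\rho=d^*\chi$. This coclosed distribution is
supported in $P$, is a section of $\Lambda^2_{14}$ and is orthogonal
to $\cH$. By \eqref{green}, $G\rho$ is a smooth solution of
$L\upsilon=0$ near $K'$. As $T$ and $\rho$ have disjoint supports,
$$0=\langle T,G\rho\rangle=\langle u,\rho\rangle
=\langle du,\chi\rangle_P.$$
Therefore $du|_P\in\mathcal R$. After subtracting an element of $\cH$
from $u$, which does not change $Lu$, we have $du=AX$ on $P$. By
Proposition \ref{continue}, $X$ continues along every path in $W$.

Now let $x\in\Nhat\cap Y^\circ$, and let $V$ be a thin tubular
neighbourhood of a small ball about $x$ in $\Nhat$. The set
$V\setminus N$ is homotopy equivalent to $\cS^2$, so it is simply
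connected. Hence $du=AX$ for a single-valued $X$ on $V\setminus N$.

Let $\delta$ be the distance to $N$. The $j$th derivatives of the
kernel of $G$ are $O({\rm dist}^{-5-j})$, and near $x$ the
distribution $T$ is a smooth density on a 4-dimensional submanifold.
So $u$ is integrable near $x$, and $|\nabla^ju|=O(\delta^{-1-j})$. By
\eqref{prolong},
$$|\nabla^2X|\leq c\big(|X|+\delta^{-3}\big).$$
Shrink $V$ and integrate this inwards along normal geodesics, to
obtain $|X|=O(\delta^{-1})$.

Thus $u-X\cdot\varphi$ is closed on $V\setminus N$ and is
$O(\delta^{-1})$. The hypersurface at distance $\delta$ from $N$ has
volume $O(\delta^2)$, so by Stokes' theorem this form is closed as a
current on all of $V$. Hence $T=Lu=L(X\cdot\varphi)=0$ on $V$. So
$\sigma$ vanishes on $\Nhat\cap Y^\circ$. It also vanishes outside
$K'$, since $T$ does.
\end{proof}

\section{Generic smoothness}\label{generic}

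Theorem \ref{runge} implies that torsion-free variations reach every
obstruction.

\begin{prop}\label{transverse}
Let $\varphi\in\cG$ be extendable and let $N\in\cM(\varphi)$. Let
$\cK_N$ consist of the $\upsilon\in\cK$ whose 1-jets vanish at
$z_1,\dots,z_s$. Then $\upsilon\mapsto[d\upsilon|_{\Nhat}]$ maps
$\cK_N$ onto $\cO(N)$.
\end{prop}

\begin{proof}
Suppose not. By Proposition \ref{coker}(b) there is
$\theta\in\cE_\lambda$, with $\sigma=d\theta\neq0$, such that
$\int_{\Nhat}d\upsilon\w\theta=0$ for all $\upsilon\in\cK_N$. For
these forms $\upsilon=O(r^2)$, while $\theta=O(r^{-3-\lambda})$ and
$\sigma=O(r^{-4-\lambda})$. Since $\lambda<2$ we may integrate by
parts, and so $\int_{\Nhat}\upsilon\w\sigma=0$.

For any 2-form $\upsilon$ on $M^+$, let $j\upsilon$ be the sum of its
first order Taylor polynomials at the $z_i$, each multiplied by a
fixed cut-off function. The convergent integral
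$$T_0(\upsilon)=\int_{\Nhat}(\upsilon-j\upsilon)\w\sigma$$
defines a distribution supported in $N$. It annihilates $\cK_N$, so
its restriction to $\cK$ is a linear function of the 1-jets at the
$z_i$. Extend this function linearly to all 1-jets and subtract it
from $T_0$. The result satisfies the hypotheses of Theorem
\ref{runge}. Hence $\sigma=0$, a contradiction.
\end{proof}

We can now prove our main result. Recall that if $M$ has nonempty
boundary, every element of $\cG$ is torsion-free on the whole of $M$.

\begin{thm}\label{main}
Let $\cG$ be as in Definition \ref{space}, and fix countably many
singularity types. There is a residual, and hence dense, set of
$\varphi\in\cG$ such that, for each of these types, every
$N\in\cM(\varphi)$ is unobstructed. For such $\varphi$ the moduli
space $\cM(\varphi)$ is a smooth manifold, whose dimension at $N$ is
$$n(N)=b^2_+(\Nhat)+\sum_{i=1}^s\Big(7+\dim\cC_i
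-\sum_{-2<\mu<\lambda}d_{C_i}(\mu)\Big).$$
In particular it contains no $N$ with $n(N)<0$.
\end{thm}

\begin{proof}
It is enough to treat one type. Take $\varphi\in\cG$ and
$N\in\cM(\varphi)$, and use the notation of Theorem \ref{local}. Fix a
compact ball $Q\subset\hat\cM$ about $0$. Let $\mathcal N$ be the set
of $\varphi'\in\cU\cap\cG$ for which $\pi(\cdot,\varphi')$ has a zero
in $Q$ where $d_x\pi$ is not onto. As $Q$ is compact, $\mathcal N$ is
closed in $\cU\cap\cG$.

We claim that $\mathcal N$ has empty interior. Otherwise its interior
contains an extendable $\varphi'$, by Proposition \ref{baire}. Form
the space $\cK$ for $\varphi'$, and let $x\in Q$ be a zero of
$\pi(\cdot,\varphi')$. By Proposition \ref{transverse} and Theorem
\ref{local}(c), there are finitely many $\upsilon\in\cK$ such that the
image of $d_x\pi$ and the derivatives of $\pi$ in the directions
$d\upsilon$ span $\cO(N)$. This is an open condition on $x$. By
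compactness, one finite set $\upsilon_1,\dots,\upsilon_m$ serves for
all zeros in $Q$.

Let $\varphi^f$ be the family through $\varphi'$ given by Theorem
\ref{integrate}. Then $0$ is a regular value of the smooth map
$(x,f)\mapsto\pi(x,\varphi^f)$ on a neighbourhood of $Q\times\{0\}$.
Apply Sard's theorem to the projection of its zero set to $\R^m$. We
find that $\varphi^f\notin\mathcal N$ for almost all small $f$. This
contradicts the choice of $\varphi'$, and proves the claim. So
$\mathcal N$ is nowhere dense in $\cG$.

By \S\ref{defmap}, the pairs $(\varphi,e)$, where $\varphi\in\cG$ and
$e$ parametrises an element of $\cM(\varphi)$, form a second countable
space. Each pair has a neighbourhood all of whose members are
represented by zeros in the corresponding ball $Q$. Countably many of
these neighbourhoods cover the space. By Theorem \ref{local}(c), any
$\varphi\in\cG$ with an obstructed element of $\cM(\varphi)$ lies in
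one of the countably many associated sets $\mathcal N$. The theorem
now follows from Proposition \ref{baire}, Theorem \ref{local} and the
remark after it.
\end{proof}

A single residual set deals with all cones at once.

\begin{cor}\label{all}
For $\varphi$ in a residual subset of $\cG$, every CS coassociative
4-fold $N$, whatever its cones and rate, is an unobstructed element of
a moduli space as in Definition \ref{type}, and satisfies
$$\sum_{i=1}^s\ind(C_i)\leq b^2_+(\Nhat).$$
\end{cor}

\begin{proof}
For each rational $\lambda\in(1,2)$, take the open subsets of the
families in Proposition \ref{strata} on which $\lambda\notin\cD(C)$.
These give countably many singularity types. Every $N$ belongs to one
of them, since its rate may be lowered. Now use Theorem \ref{main} and
\eqref{upper}.
\end{proof}

We also obtain a torsion-free form of \cite[Theorem 9.1]{Lotay1} near
$N$, with no hypothesis on the ambient manifold.

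\begin{cor}
Let $\varphi$ be torsion-free on a 7-manifold without boundary, not
necessarily compact. Let $N\in\cM(\varphi)$ and $m=\dim\cO(N)$. Some
neighbourhood of $N$ carries a smooth family of torsion-free $\G$
structures $\varphi^f$, for $f$ near $0$ in $\R^m$, with
$\varphi^0=\varphi$, such that the pairs $(N',f)$ with
$N'\in\cM(\varphi^f)$ form a smooth manifold of dimension $n(N)+m$
near $(N,0)$.
\end{cor}

\begin{proof}
Take a compact connected neighbourhood $K_0$ of $N$ with nonempty
smooth boundary. Choose finitely many disjoint properly embedded arcs
whose union with $\partial K_0$ is connected and carries
$\pi_1(K_0)$. By general position they may be taken to miss $N$.
Removing thin tubes around them and smoothing corners leaves a
neighbourhood $K$ of $N$ satisfying (i), and $\varphi|_K$ is
extendable. By Proposition \ref{transverse} there are
$\upsilon_1,\dots,\upsilon_m\in\cK_N$ giving a basis of $\cO(N)$. Now
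apply Theorems \ref{integrate} and \ref{local} with $M=K$.
\end{proof}

\section{Closed $\G$ manifolds}\label{closed}

On a closed manifold, Theorem \ref{main} confines the torsion to a
small set which does not depend on $N$.

\begin{cor}\label{ball}
Let $(M,\varphi)$ be a closed connected $\G$ manifold. Let $U$ be an
open regular neighbourhood of a connected graph carrying $\pi_1(M)$
or, if the holonomy is $\G$, the interior of any embedded closed ball.
Then $\varphi$ is a $C^\infty$ limit of cohomologous closed $\G$
structures which are torsion-free outside $U$ and satisfy the
conclusions of Theorem \ref{main} and Corollary \ref{all}.
\end{cor}

\begin{proof}
We check that $\varphi\in\cG$ for $K=M\setminus U$. In the first case
(i) holds by general position. In the second the universal cover of
$M$ is compact. By Proposition \ref{continue}, a local solution of
$AX=0$ extends to a Killing field on this cover. It is parallel by
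Bochner's formula, and so vanishes. Thus (ii) holds.
\end{proof}

Our last result shows that $U$ cannot in general be taken empty. It
applies, for example, to every torsion-free $\G$ structure on the
product of a circle with a quintic 3-fold.

\begin{thm}
Let $(M,\varphi)$ be a closed connected $\G$ manifold with
$\pi_1(M)\cong\mathbb Z$. Then $M$ contains a CS coassociative 4-fold
$N$ with $n(N)<0$ for every singularity type to which it belongs.
Hence $N$ and all its deformations in $\cM(\varphi)$ are obstructed.
\end{thm}

\begin{proof}
The harmonic 1-form generating $H^1(M;\mathbb Z)$ is parallel by
Bochner's formula. It defines a fibration $M\to\cS^1$ with connected,
simply connected fibre $X$. Near $X$ we have
$\varphi=dx\w\omega+{\rm Re}\,\Omega$, where $(X,\omega,\Omega)$ is a
Calabi--Yau 3-fold. Complex surfaces in $X$ are coassociative, with
their complex orientation. By Serre duality
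$h^{0,2}(X)=h^{0,1}(X)=0$, so $X$ has a very ample line bundle $H$.

Choose sections $f_1,f_2,f_3$ of $H^k$ whose zero sets meet
transversely, in $s=k^3c_1(H)^3$ points $z_i$. Let $Q$ be a general
cubic form and put
$$N=\{Q(f_1,f_2,f_3)=0\}\subset X.$$
This ample divisor is connected, and by Bertini's theorem it is smooth
away from the $z_i$. Near $z_i$ the $f_j$, in a trivialisation of
$H^k$, are holomorphic coordinates in which $N$ is exactly the cone on
a smooth cubic curve. After a complex linear change they form, with
$x$, a system of $\G$ coordinates. So $N$ is CS with every rate in
$(1,2)$, and $\ind(C_i)\geq12$ by Example \ref{complex}.

The surface $N$ is normal, so a resolution $\tilde N$ is connected. By
adjunction, a holomorphic 2-form on $\tilde N$ gives a section of
$H^{3k}$ on $\Nhat$. This extends to $N$ by normality, and then to $X$
because $h^{0,1}(X)=0$. As $\Nhat$ is an open subset of $\tilde N$,
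the Hodge index theorem and Riemann--Roch give
$$b^2_+(\Nhat)\leq b^2_+(\tilde N)=1+2p_g(\tilde N)
\leq1+2h^0(X,H^{3k})=9s+O(k).$$
By \eqref{upper}, $n(N)\leq-3s+O(k)$, which is negative for large $k$.
Finally, $n$ is locally constant on $\cM(\varphi)$, being a Fredholm
index, and $\dim\cO\geq-n$ by Theorem \ref{local}.
\end{proof}

\end{document}
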